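\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact localization length and order parameter of the Fock-space
transition in a staggered bosonic Kitaev chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional points (EPs) of the core matrix of a Hermitian bosonic Kitaev
chain have been linked to a localization--delocalization transition in Fock
space, largely on the basis of truncated numerics. In this work, we solve this
transition for the staggered chain at arbitrary hopping, pairing, on-site
potentials, and momentum. When the core matrix has a complex eigenvalue, we
prove that every eigenstate of the network truncated at $S$ layers has a mean
layer index of at least order $S/\ln^{2}S$. In the localized phase, we obtain
the localization length in closed form. The spectrum-averaged inverse
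participation ratio of the layer weights is shown to vanish in both phases as
$S\rightarrow\infty$. We replace it by the number of localized eigenstates per
site. This order parameter is zero in the delocalized phase and equals
$2/[\kappa_{1}\kappa_{2}(\kappa_{1}+\kappa_{2})]$ almost everywhere in the
localized phase, where $\kappa_{1,2}^{2}$ are the Petermann factors of the core
matrix. It vanishes with exponent $1$ at a single second-order EP, $3/2$ at a
pair of them, and $9/2$ at a fourth-order EP. All results are derived
analytically.
\end{abstract}

\maketitle

\section{Introduction}

The Kitaev chain \cite{Kitaev} shows how much physics follows from adding
pairing to a hopping model. Its bosonic version \cite{McDonald} has a feature
with no fermionic analogue. Although the Hamiltonian is Hermitian, the core
matrix that generates the Heisenberg equations is not \cite{WangClerk,Flynn}.
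This matrix can have complex eigenvalues and exceptional points (EPs), and the
resulting amplification has been observed in optomechanical networks
\cite{Slim} and superconducting circuits \cite{Busnaina}.

What an EP does to the many-body eigenstates is a more recent question. He and
Song \cite{HeSong} mapped each momentum sector of the uniform chain onto a
semi-infinite lattice in Fock space and associated the EP with a
localization--delocalization transition. For a similar lattice with one pair of
modes, Bae \textit{et al.} \cite{Bae} obtained the localization length by a
transfer matrix, and Kim \textit{et al.} \cite{Kim} related two-mode squeezing
to the Petermann factor. Wang and Zhang \cite{WangZhang} introduced the
staggered chain, whose Fock-space network is a three-dimensional pyramid. They
located its EPs in two limits, and proposed from a layer-resolved inverse
participation ratio (IPR) of truncated networks that EPs mark the transition
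in general.

On the theoretical side, several ingredients are established. The normal forms
of quadratic Hamiltonians are classical \cite{Hormander}, and their spectra
have been classified for two degrees of freedom \cite{Matsumoto}. Dynamical
stability is lost at EPs or at Krein collisions \cite{Flynn}, and these points
control the real-space correlations of the quasiparticle vacuum
\cite{Ughrelidze}. These results do not describe the eigenstates of a
truncated network. The Hamiltonian is in general unbounded above and below, so
the variational principle is unavailable, and states bound to the cutoff lie at
the same energies as physical ones. To our knowledge, neither an order
parameter nor the localization length of the pyramid has been derived.

To settle these questions, we combine an exact reduction of the core matrix with
estimates that are uniform in the cutoff. We obtain the complete phase diagram
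and a delocalization bound for every truncated eigenstate. We then derive the
localization length, show that the mean layer IPR cannot serve as an order
parameter, and compute an order parameter in closed form. It separates three
classes of critical points, two of which are absent from the limits solved in
Ref.~\cite{WangZhang}.

Section~\ref{Model} defines the model and its network. Section~\ref{Reduced}
reduces the core matrix and classifies the EPs. Section~\ref{Transition}
derives the localization properties and the critical exponents, and
Sec.~\ref{Summary} gives a summary.

\section{Model Hamiltonian}
\label{Model}

We study the periodic chain
\begin{eqnarray}
H_{\mathrm{chain}} &=&\sum_{j}[it_{1}\alpha_{j}^{\dagger}\beta_{j}
-it_{2}\beta_{j}^{\dagger}\alpha_{j+1}
+i\Delta_{1}\alpha_{j}^{\dagger}\beta_{j}^{\dagger} \notag\\
&&+i\Delta_{2}\beta_{j}^{\dagger}\alpha_{j+1}^{\dagger}+\mathrm{H.c.}] \\
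&&+\sum_{j}[g_{1}(2\alpha_{j}^{\dagger}\alpha_{j}+1)
+g_{2}(2\beta_{j}^{\dagger}\beta_{j}+1)], \notag
\end{eqnarray}
with real parameters. The sign of $t_{2}$ is chosen to reproduce the core
matrix of Ref.~\cite{WangZhang}. Each pair of momenta $(k,-k)$ is governed by
$H=\Psi^{\dagger}\Gamma h\Psi$, where
$\Psi=(\beta_{k},\alpha_{-k}^{\dagger},\alpha_{k},\beta_{-k}^{\dagger})^{T}$,
$\Gamma=\mathrm{diag}(1,-1,1,-1)$, and
\begin{equation}
h=\begin{pmatrix}
2g_{2} & i\Lambda & -iT & 0\\
i\Lambda^{\ast} & -2g_{1} & 0 & iT^{\ast}\\
iT^{\ast} & 0 & 2g_{1} & i\Lambda^{\ast}\\
0 & -iT & i\Lambda & -2g_{2}
\end{pmatrix}. \label{core}
\end{equation}
Here $T=t_{1}+t_{2}e^{ik}$ and $\Lambda=\Delta_{1}+\Delta_{2}e^{ik}$. As in
Ref.~\cite{WangZhang}, we attach a four-mode problem to $h$ also at $k=0,\pi$.

Several arguments below hold for any unit cell. We therefore allow $p$ modes
$a_{i}$ at $k$ and $p$ modes $b_{i}$ at $-k$. Then $\Psi$ collects the $a_{i}$
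and $b_{i}^{\dagger}$, $\Gamma$ is $+1$ on the former and $-1$ on the latter,
and $\Gamma h$ is any Hermitian matrix. The staggered chain has $p=2$.

The network consists of the Fock states with equal boson numbers $N_{a}=N_{b}$,
and its layer index is $\hat{s}=N_{a}+1$. Let $\Pi_{s}$ project onto layer $s$,
and let $P_{R}=\sum_{s\leq R}\Pi_{s}$. The Hamiltonian changes $s$ by at most
one, and its blocks between layers have norm $O(s)$. States on finitely many
layers are thus analytic vectors, and $H$ is essentially self-adjoint on them
\cite{ReedSimon}. The truncated network is $H_{S}=P_{S}HP_{S}$, acting on
$M_{S}$ sites. For $p=2$,
\begin{equation}
M_{S}=\sum_{s=1}^{S}s^{2},\qquad \Psi^{\dagger}\Psi=2\hat{s}.
\end{equation}
A normalized state $\psi$ has layer weights and mean layer
\begin{equation}
q(s)=\Vert\Pi_{s}\psi\Vert^{2},\qquad \bar{s}=\sum_{s}s\,q(s).
\end{equation}

We use two standard facts \cite{Flynn,Serafini}. First, a matrix $B$ with
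$B^{\dagger}\Gamma B=\Gamma$ has singular values $e^{\pm r_{i}}$, with
$r_{i}\geq0$ and $i=1,\dots,p$. It is implemented by a unitary $U_{B}$, unique
up to a phase, with $U_{B}^{\dagger}\Psi U_{B}=B\Psi$. This unitary consists of
two-mode squeezers of strengths $r_{i}$, placed between two mode rotations that
conserve $N_{a}$ and $N_{b}$. In particular, $e^{-iHt}$ implements
$B=e^{-iht}$.

Second, call $h$ \emph{stable} if it is diagonalizable with real eigenvalues.
Its eigenvectors can then be chosen as the columns of such a matrix $B$. The
states $U_{B}|n,m\rangle$, where $|n,m\rangle$ runs over the sites of the
network, form a complete eigenbasis of $H$.

Below, $c$ and $C$ denote positive constants independent of $S$, which may
change from line to line.

\section{Reduced Hamiltonian and Exceptional Points}
\label{Reduced}

\subsection{Exact Reduction}

No limit is needed to diagonalize Eq.~(\ref{core}). For a vector with
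components $v_{1},\dots,v_{4}$, take as new components
$(v_{3}+v_{2},v_{1}-v_{4},v_{3}-v_{2},v_{1}+v_{4})/\sqrt{2}$. This unitary
change of basis gives
\begin{equation}
h=\begin{pmatrix}0 & W_{+}\\ W_{-} & 0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0 & I_{2}\\ I_{2} & 0\end{pmatrix}, \label{chiral}
\end{equation}
with Hermitian blocks
\begin{equation}
W_{\pm}=\begin{pmatrix}2g_{1} & i(T\pm\Lambda)^{\ast}\\
-i(T\pm\Lambda) & 2g_{2}\end{pmatrix}.
\end{equation}
Define $g_{\pm}=g_{1}\pm g_{2}$, $w=g_{-}^{2}+|T|^{2}$, and
$\eta=\mathrm{Im}(\Lambda^{\ast}T)=(\Delta_{1}t_{2}-\Delta_{2}t_{1})\sin k$.
The relevant invariants are
\begin{eqnarray}
d_{\pm} &=&\det W_{\pm}=g_{+}^{2}-g_{-}^{2}-|T\pm\Lambda|^{2}, \notag\\
\tau &=&\tfrac{1}{2}\mathrm{Tr}\,W_{+}W_{-}=g_{+}^{2}+w-|\Lambda|^{2},
\label{invariants}\\
D &=&\tfrac{1}{4}(\tau^{2}-d_{+}d_{-})
=g_{+}^{2}w-g_{-}^{2}|\Lambda|^{2}-\eta^{2}. \notag
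\end{eqnarray}
Since $h^{2}=\mathrm{diag}(W_{+}W_{-},W_{-}W_{+})$, the eigenvalues of $h$ are
$\pm\omega_{1}$ and $\pm\omega_{2}$, where
\begin{equation}
\omega_{1,2}^{2}=\tau\pm2\sqrt{D}. \label{bands}
\end{equation}

\subsection{Phase Diagram}

The spectrum is real exactly when $\tau$, $D$, and $d_{+}d_{-}$ are all
nonnegative. In the region
\begin{equation}
\mathcal{R}:\qquad \tau>0,\quad D>0,\quad d_{+}d_{-}>0, \label{region}
\end{equation}
the four eigenvalues are also distinct, so $h$ is stable. The remaining real
spectra fall into three cases. To analyze them we use
$\dim\ker h=\dim\ker W_{+}+\dim\ker W_{-}$.

(i) Soft mode ($d_{+}d_{-}=0$, $\tau>0$). Zero is a double eigenvalue, and
neither $W_{\pm}$ vanishes. If exactly one of $d_{\pm}$ is zero, there is a
single second-order EP (EP2), located at
\begin{equation}
4g_{1}g_{2}=|T\pm\Lambda|^{2}. \label{EPi}
\end{equation}
If both are zero, $h$ is stable.

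(ii) Band collision ($D=0$, $\tau>0$). Now $h$ is invertible, so it is
diagonalizable exactly when $W_{+}W_{-}=\tau I_{2}$. Multiplying out, this
means
\begin{equation}
g_{+}T=g_{-}\Lambda=g_{+}g_{-}=\eta=0. \label{krein}
\end{equation}
Otherwise there are two EP2s, at energies $\pm\sqrt{\tau}$. At these EPs
$g_{+}w\neq0$, because $D=g_{+}w=0$ implies Eq.~(\ref{krein}). They lie on the
surface
\begin{equation}
g_{+}^{2}=\frac{g_{-}^{2}|\Lambda|^{2}+\eta^{2}}{g_{-}^{2}+|T|^{2}}.
\label{EPii}
\end{equation}

(iii) Nilpotent point ($\tau=D=0$). Here $h$ is stable only if it vanishes. If
$\dim\ker h=1$, it is a single Jordan block, that is, a fourth-order EP (EP4).
An example is $g_{1}=4$, $g_{2}=1$, $T=9/4$, $\Lambda=25/4$. At any EP4 we again
have $g_{+}w\neq0$. Indeed, $w=0$ gives $d_{+}=d_{-}$, while $g_{+}=d_{\pm}=0$
gives $W_{\pm}=0$, and either makes $\dim\ker h\geq2$.

The pairing-dominated condition $g_{+}^{2}=|\Lambda|^{2}$ of
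Ref.~\cite{WangZhang} is the limit $|g_{-}|\rightarrow\infty$ of
Eq.~(\ref{EPii}). Their conditions for $g_{1}=g_{2}=0$ are nilpotent points with
$\dim\ker h\geq2$. The single EP2 and the EP4 occur in neither limit.

Section~\ref{Transition} shows that the network is localized precisely when $h$
is stable. This corrects the EP criterion in both directions. EPs with
$\tau<0$ lie inside the delocalized phase and mark no transition. Conversely,
for $g_{1}=-g_{2}\neq0$ we have $D<0$ whenever $\Lambda\neq0$. The boundary at
$\Delta_{2}=5$ in Fig.~7(a) of Ref.~\cite{WangZhang} is therefore an isolated
localized line $\Lambda=0$. On it $h$ is Hermitian and has no EP. This is a
Krein collision in the sense of Ref.~\cite{Flynn}.

It is also not enough to inspect $k=0,\pi$. For $g_{1}=g_{2}=1/2$, $t_{1}=10$,
$\Delta_{2}=2$, and $t_{2}=\Delta_{1}=0$, we find $\tau=97$, $d_{\pm}<0$, and
$D=100(1-4\sin^{2}k)$. Both of these momenta are localized, whereas all momenta
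with $|\sin k|\geq1/2$ are delocalized.

\subsection{Squeezing Strengths and Petermann Factors}

Inside $\mathcal{R}$, fix the sign of $\omega_{j}$ by requiring that its
eigenvector can be normalized to $v_{j}^{\dagger}\Gamma v_{j}=+1$. The matrix
$\mathrm{diag}(I_{2},-I_{2})$ anticommutes with both $h$ and $\Gamma$ in
Eq.~(\ref{chiral}). It maps $v_{j}$ to an eigenvector of equal length, with
eigenvalue $-\omega_{j}$ and $\Gamma$-norm $-1$.

Put $\kappa_{j}=v_{j}^{\dagger}v_{j}\geq1$. The left eigenvector is
$\Gamma v_{j}$, so $\kappa_{j}^{2}$ is the Petermann factor. Because
$\partial h/\partial g_{+}=\Gamma$ at fixed $g_{-}$, first-order perturbation
theory gives $\kappa_{j}=\partial\omega_{j}/\partial g_{+}$. From
Eq.~(\ref{bands}),
\begin{equation}
\kappa_{1,2}=\frac{|g_{+}|\,|\sqrt{D}\pm w|}{|\omega_{1,2}|\sqrt{D}}.
\label{kappa}
\end{equation}

Next we find the squeezing strengths of the eigenvector matrix $B$. The matrix
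$\Sigma=BB^{\dagger}\Gamma$ equals $\pm1$ on the eigenvectors with eigenvalues
$\pm\omega_{j}$. With $\Omega=\omega_{1}+\omega_{2}$, interpolation yields
\begin{equation}
\Sigma=\frac{h\,(\omega_{1}\omega_{2}+2\tau-h^{2})}{\omega_{1}\omega_{2}\Omega}.
\end{equation}
The positive matrix $\Gamma\Sigma=\Gamma BB^{\dagger}\Gamma$ has eigenvalues
$e^{\pm2r_{i}}$. In the basis of Eq.~(\ref{chiral}) it is block diagonal, and
$\Sigma^{2}=1$ makes it $\mathrm{diag}(G,G^{-1})$. Using
$2\tau-W_{+}W_{-}=\mathrm{adj}\,W_{-}\,\mathrm{adj}\,W_{+}$, we obtain
\begin{equation}
G=\frac{W_{-}+\rho\,\mathrm{adj}\,W_{+}}{\Omega},\qquad
\rho=\det G=\frac{d_{-}}{\omega_{1}\omega_{2}}.
\end{equation}
Positivity of $G$ and $\omega_{1}^{2}\omega_{2}^{2}=d_{+}d_{-}$ give
$\rho=\sqrt{d_{-}/d_{+}}$ and
\begin{equation}
\Omega^{2}=2\tau+2\,\mathrm{sgn}(d_{+})\sqrt{d_{+}d_{-}}.
\end{equation}
Since $\mathrm{Tr}\,G=2g_{+}(1+\rho)/\Omega$, the eigenvalues of $G$ are
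$e^{\chi\pm\theta}$, where $\theta\geq0$ and
\begin{equation}
\chi=\frac{1}{4}\ln\frac{d_{-}}{d_{+}},\qquad
\cosh\theta=\frac{2|g_{+}|}{|\Omega|}\cosh\chi. \label{theta}
\end{equation}
The larger squeezing strength is thus $(\theta+|\chi|)/2$. Evaluating
$\mathrm{Tr}\,BB^{\dagger}$ in two ways also gives
\begin{equation}
\cosh2r_{1}+\cosh2r_{2}=\kappa_{1}+\kappa_{2}. \label{sumrule}
\end{equation}

\section{Localization-Delocalization Transition}
\label{Transition}

We now turn to the many-body eigenstates. Apart from the explicit formulas for
the staggered chain, the first three subsections hold for any $p$.

\subsection{Delocalized Phase}

\emph{If $h$ is not stable, the spectrum of $H$ is purely absolutely
continuous. Moreover, for large $S$ every eigenstate of $H_{S}$ satisfies}
\begin{equation}
\bar{s}\geq
\begin{cases}
c\,S/\ln^{2}S, & h\text{ has a nonreal eigenvalue},\\
c\,S^{1/(2p+1)}, & \text{otherwise}.
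\end{cases} \label{deloc}
\end{equation}
The spectral type is what the normal forms \cite{Hormander,Matsumoto} lead one
to expect, and the new content is Eq.~(\ref{deloc}). Both follow from an
explicit form of the decay of matrix coefficients known in representation
theory \cite{HoweMoore}.

Let $U=e^{-iHt}$, $\hat{N}=N_{a}+N_{b}$, and $0<y<1$. On the full Fock space,
$(1-y)^{2p}y^{\hat{N}}$ is a Gaussian state whose covariance matrix $V$ is
$(1+y)/(1-y)$ times the identity. Conjugation by $U$ multiplies the eigenvalues
of $V$ by $e^{\pm2r_{i}}$, each factor occurring twice, where the $r_{i}$ belong
to $e^{-iht}$. Two centered Gaussian states have overlap
$\det[(V+V')/2]^{-1/2}$ \cite{Serafini}. Hence
\begin{equation}
\mathrm{Tr}(y^{\hat{N}}Uy^{\hat{N}}U^{\dagger})
=(1-y^{2})^{-2p}\prod_{i}\cosh^{-2}r_{i}.
\end{equation}
For $R\geq1$, choose $y=e^{-1/(2R)}$. Then $P_{R}\leq e\,y^{\hat{N}}$ and
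$1-y^{2}\geq1/(2R)$. We also have $\Vert e^{-iht}\Vert\leq2\max_{i}\cosh r_{i}$.
Bounding the operator norm by the Hilbert--Schmidt norm gives
\begin{equation}
\Vert P_{R}\,e^{-iHt}P_{R}\Vert\leq\frac{2e\,(2R)^{p}}{\Vert e^{-iht}\Vert}.
\label{escape}
\end{equation}

If $h$ is not stable, then $\Vert e^{-iht}\Vert\geq c(1+|t|)$ for all real $t$.
If it has a nonreal eigenvalue, its conjugate is an eigenvalue too, and
$\Vert e^{-iht}\Vert\geq e^{\gamma|t|}$ with $\gamma>0$. By Eq.~(\ref{escape}),
the return amplitude of any state on finitely many layers is square integrable
in $t$. Its spectral measure therefore has a density. Such states are dense, so
the spectrum is purely absolutely continuous.

Now let $H_{S}\varphi=\lambda\varphi$ with $\Vert\varphi\Vert=1$, and set
$R=100\bar{s}$. If $R>S/2$, Eq.~(\ref{deloc}) already holds. Otherwise, put
$\psi=X(\hat{s})\varphi$, where $X$ equals $1$ for $s\leq S/2$, falls linearly
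to $0$ at $s=S$, and vanishes beyond. The vector $(H-\lambda)\varphi$ lies in
layer $S+1$, so $(H-\lambda)\psi=[H,X]\varphi$. This commutator is bounded
uniformly in $S$ and acts only on layers $s\geq S/4$. These carry a weight of at
most $4\bar{s}/S$, so
\begin{equation}
\Vert(H-\lambda)\psi\Vert\leq C\sqrt{\bar{s}/S}.
\end{equation}
Likewise, $\Vert(1-P_{R})\psi\Vert\leq0.1$ and $\Vert\psi\Vert^{2}\geq0.99$. At
the time $t=\sqrt{S/\bar{s}}/(4C)$ we find
\begin{equation}
0.74\leq|\langle\psi|U|\psi\rangle|\leq\Vert P_{R}UP_{R}\Vert+0.2.
\end{equation}
Equation~(\ref{escape}) then forces
$\Vert e^{-iht}\Vert\leq4e(200\bar{s})^{p}$. With exponential growth and
$\bar{s}\leq S$, this gives $\sqrt{S/\bar{s}}\leq C\ln S$. With linear growth,
it gives $S/\bar{s}\leq C\bar{s}^{2p}$. This proves Eq.~(\ref{deloc}).

\subsection{Localized Phase}

\emph{Let $h$ be stable, with $r=\max_{i}r_{i}>0$ for its eigenvector matrix
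$B$. Every normalized finite combination of the eigenstates $U_{B}|n,m\rangle$
has layer weights}
\begin{equation}
q(s)=C\,s^{l}e^{-s/\xi}\,[1+O(1/s)],\quad \xi^{-1}=2\ln\coth r. \label{profile}
\end{equation}
Here $C>0$ and the integer $l\geq0$ depend on the state, but $\xi$ does not. If
$r=0$, these states occupy finitely many layers.

To show this, discard the outer mode rotation in $U_{B}$, which preserves the
layers. The state becomes
\begin{equation}
Q(a^{\dagger},b^{\dagger})\exp\Big(\sum_{i}z_{i}a_{i}^{\dagger}b_{i}^{\dagger}\Big)
|0\rangle,\qquad z_{i}=\tanh r_{i},
\end{equation}
where $Q$ is a nonzero polynomial whose monomials have equal degree in
$a^{\dagger}$ and $b^{\dagger}$. In the Bargmann representation, for $x>0$,
\begin{eqnarray}
\sum_{s}q(s)x^{s-1} &=&\int\frac{d^{2p}u\,d^{2p}v}{\pi^{2p}}\,
|Q(x^{1/4}u,x^{1/4}v)|^{2} \notag\\
&&\times e^{-|u|^{2}-|v|^{2}+2\sqrt{x}\sum_{i}z_{i}\mathrm{Re}(u_{i}v_{i})},
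\end{eqnarray}
with $u,v\in\mathbb{C}^{p}$ and both sides allowed to be infinite.

For $x<\coth^{2}r$, Wick's theorem evaluates the integral as a polynomial in
$\sqrt{x}$ divided by powers of the factors $1-xz_{i}^{2}$. The left side is a
power series in $x$, so the result is rational in $x$, with poles only at the
points $z_{i}^{-2}$. At $x=\coth^{2}r$, the Gaussian is constant along a real
direction. A nonzero polynomial is not square integrable on a line, so the
integral diverges. The pole at $\coth^{2}r$ is therefore present, and it is the
one closest to the origin. Partial fractions give Eq.~(\ref{profile}).

For the staggered chain, Eq.~(\ref{theta}) now yields, throughout
$\mathcal{R}$,
\begin{equation}
\xi^{-1}=2\ln\coth\frac{\theta+|\chi|}{2}. \label{xi}
\end{equation}
At $T=0$ this reduces to $\xi^{-1}=2\,\mathrm{arcosh}|g_{+}/\Lambda|$. That is
the single-pair form of Ref.~\cite{Bae}, with a factor of two because $q$ is a
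probability.

The energies and mean layers follow from expanding $\Psi$ in the eigenvectors of
$h$. With $\nu_{j}=n_{j}+m_{j}+1$,
\begin{equation}
E_{\nu}=\nu_{1}\omega_{1}+\nu_{2}\omega_{2},\qquad
\bar{s}_{\nu}=\tfrac{1}{2}(\nu_{1}\kappa_{1}+\nu_{2}\kappa_{2}). \label{levels}
\end{equation}
The states with a given $\nu$ span a finite-dimensional space
$\mathcal{E}_{\nu}$. All off-diagonal terms of $\Psi^{\dagger}\Psi$ in the
quasiparticle basis change $\nu$, so every unit vector in $\mathcal{E}_{\nu}$ has
mean layer $\bar{s}_{\nu}$. If $\omega_{1}/\omega_{2}$ is irrational, the
$\mathcal{E}_{\nu}$ are the eigenspaces of $H$, and Eq.~(\ref{xi}) applies to
every eigenstate.

\subsection{Mean Inverse Participation Ratio}

The block IPR of Ref.~\cite{WangZhang} adds amplitudes within a layer, so it
depends on the phases of the basis states. It can also be undefined. In their
triangular network with real $\Lambda$, the uniform sums over each layer span an
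invariant subspace of dimension $S$, and every eigenstate orthogonal to it gives
$0/0$. We therefore add probabilities and consider
\begin{equation}
\mathcal{I}_{S}=\frac{1}{M_{S}}\sum_{\varphi}\sum_{s}q_{\varphi}(s)^{2},
\end{equation}
where $\varphi$ runs over any orthonormal eigenbasis of $H_{S}$.
\emph{Whenever the pairing is nonzero, whether or not $h$ is stable,}
\begin{equation}
\lim_{S\rightarrow\infty}\mathcal{I}_{S}=0. \label{nogo}
\end{equation}

Consider the weight $F(u)=(1-|u|/\ell)/\ell$ on $[-\ell,\ell]$. Its Fourier
transform is nonnegative and equals one at the origin. Expanding in the
eigenbasis and dropping the off-diagonal terms gives
\begin{eqnarray}
\mathcal{I}_{S} &\leq&\int du\,F(u)\,K_{S}(u), \\
K_{S}(u) &=&\frac{1}{M_{S}}\sum_{s}
\mathrm{Tr}(\Pi_{s}e^{iuH_{S}/S}\Pi_{s}e^{-iuH_{S}/S}) \notag\\
&=&\int_{0}^{2\pi}\frac{d\zeta}{2\pi M_{S}}
\mathrm{Tr}(e^{iuH_{S}^{\zeta}/S}e^{-iuH_{S}/S}), \notag
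\end{eqnarray}
where $H_{S}^{\zeta}=e^{i\zeta\hat{s}}H_{S}e^{-i\zeta\hat{s}}$. The operators
$H_{S}/S$ are uniformly bounded, so we may expand the exponentials and take the
limit term by term.

We evaluate each term by the path counting of Ref.~\cite{KMS}. A diagonal
element of a product of $j$ factors is a sum over closed paths of length $j$.
Only a vanishing fraction of sites lies within $j$ steps of the boundary of the
network. At any other site, with occupations $Sx_{i}$, each ladder operator
divided by $\sqrt{S}$ can be replaced by $\sqrt{x_{i}}\,e^{\pm i\phi_{i}}$, up to
a uniformly vanishing error. Averaging over the phases $\phi_{i}$ selects the
closed paths. The normalized trace thus tends to a classical average
$\langle\cdot\rangle$ over uniform phases and over the $x_{i}$, which are uniform
on the rescaled network.

Let $Z$ be the classical pair-creation part of $H/S$. The classical value of
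$(H_{S}^{\zeta}-H_{S})/S$ is $(e^{i\zeta}-1)Z+\mathrm{c.c.}$ The phase of $Z$ is
uniform at fixed $|Z|$, so
\begin{equation}
\lim_{S\rightarrow\infty}K_{S}(u)=\langle J_{0}(2u|Z|)^{2}\rangle,
\end{equation}
with $J_{0}$ the Bessel function. As $Z$ is a nonzero bilinear form, it is
nonzero almost everywhere, and this average tends to zero as
$|u|\rightarrow\infty$. Letting $S\rightarrow\infty$ and then
$\ell\rightarrow\infty$ proves Eq.~(\ref{nogo}).

A feature of $\mathcal{I}_{S}$ at finite $S$ may still help to locate the
transition, but its limiting value does not distinguish the phases. This does
not affect averages over a fixed number of eigenstates, such as the one in
Ref.~\cite{HeSong}.

\subsection{Order Parameter and Critical Exponents}

We return to $p=2$. Let $\mathcal{N}_{S}(R)$ count the states with
$\bar{s}\leq R$ in an orthonormal eigenbasis of $H_{S}$. The first $R$ layers
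hold about $R^{3}/3$ sites, so the number of localized eigenstates per site is
\begin{equation}
f=\lim_{R\rightarrow\infty}\lim_{S\rightarrow\infty}
\frac{3\,\mathcal{N}_{S}(R)}{R^{3}}.
\end{equation}
Here $R$ avoids the discrete values $\bar{s}_{\nu}$. Our main result is
\begin{equation}
f=\begin{cases}
\dfrac{2}{\kappa_{1}\kappa_{2}(\kappa_{1}+\kappa_{2})}, & \text{in }\mathcal{R},\\[3mm]
0, & h\text{ not stable},
\end{cases} \label{f}
\end{equation}
with $\kappa_{1,2}$ given by Eq.~(\ref{kappa}). \emph{The second line holds
without exception. The first holds for every $g_{-}$, $T$, and $\Lambda$, and
for almost every $g_{+}$.}

The second line follows from Eq.~(\ref{deloc}), which gives
$\mathcal{N}_{S}(R)=0$ for large $S$. For the first line, we begin by counting
the exact eigenstates $U_{B}|n,m\rangle$ with $\bar{s}_{\nu}\leq R$. Call their
number $\mathcal{N}(R)$. Write $n_{1}+n_{2}=m_{1}+m_{2}=\sigma$,
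$n_{1}=\sigma x$, and $m_{1}=\sigma y$. By Eq.~(\ref{levels}), we are counting
lattice points in a dilated polytope. Integrating $\sigma^{2}d\sigma\,dx\,dy$
gives
\begin{eqnarray}
\frac{3\mathcal{N}(R)}{R^{3}} &\rightarrow&\int_{0}^{1}\!\!\int_{0}^{1}
\frac{dx\,dy}{[\kappa_{2}+(\kappa_{1}-\kappa_{2})(x+y)/2]^{3}} \notag\\
&=&\frac{2}{\kappa_{1}\kappa_{2}(\kappa_{1}+\kappa_{2})} \label{count}
\end{eqnarray}
at every point of $\mathcal{R}$.

It remains to show that $\mathcal{N}_{S}(R)=\mathcal{N}(R)$ for large $S$. This
is not automatic, because a localized state may hybridize with a cutoff state of
nearly the same energy. We exclude such resonances by varying a parameter, an
idea used for billiard quasimodes in Ref.~\cite{Hassell}. The argument has three
steps.

\emph{Compactness.} Consider normalized eigenstates of $H_{S}$ with
$S\rightarrow\infty$ and $\bar{s}\leq R$. Their eigenvalues are bounded by
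$2\Vert h\Vert R$, and their weight beyond layer $s$ is at most $R/s$. A
subsequence therefore converges in norm, together with its eigenvalues. The
limit solves the lattice eigenvalue equation. By essential self-adjointness it
is an eigenstate of $H$, and its mean layer is at most $R$.

\emph{Resonances are rare.} Let $\mu=g_{+}$ range over a compact interval inside
$\mathcal{R}$. Then $H_{S}(\mu)=H_{S}(0)+2\mu\hat{s}$, and its eigenvalues form
analytic branches $\lambda_{j}(\mu)$ \cite{Kato}. We discard the countably many
$\mu$ at which nonidentical branches cross for some $S$. At all other $\mu$, an
eigenstate with eigenvalue $\lambda_{j}$ has $2\bar{s}=\lambda_{j}'$.

We also discard the $\mu$ with rational $\omega_{1}/\omega_{2}$. These are
countable because the ratio is analytic and not constant. A constant ratio would
make $D/\tau^{2}$ a positive constant, whereas $D$ is at most quadratic in $\mu$
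and $\tau^{2}$ is quartic.

Fix $\nu$ and put $y_{j}=\lambda_{j}-E_{\nu}$. Let $\mathcal{B}_{S}$ be the set
of $\mu$ at which some branch has both $|y_{j}|\leq S^{-5}$ and $y_{j}'\geq1$.
Any solution of $y_{j}(\mu)=y$ is a zero of
\begin{equation}
\Phi_{y}(\mu)=\prod\det[H_{S}(\mu)-y\pm\nu_{1}\omega_{a}\pm\nu_{2}\omega_{b}],
\end{equation}
where the product runs over the four choices of signs and over $(a,b)=(1,2)$ and
$(2,1)$. This product is even in each $\omega_{j}$ and symmetric under their
exchange. It is thus a polynomial in $\mu$, $\tau$, and $d_{+}d_{-}$, and hence
a polynomial in $\mu$ of degree at most $8M_{S}$. At fixed $\mu$ it is a monic
polynomial in $y$, so it vanishes identically in $\mu$ for at most finitely many
$y$.

Partition $\mathcal{B}_{S}$ according to the first branch that meets its two
conditions, and change variables from $\mu$ to $y_{j}$ on each part. Since
$y_{j}'\geq1$, the measure of $\mathcal{B}_{S}$ obeys
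\begin{equation}
|\mathcal{B}_{S}|\leq\int_{-S^{-5}}^{S^{-5}}\#\{\mu:\Phi_{y}(\mu)=0\}\,dy
\leq\frac{16M_{S}}{S^{5}}\leq\frac{16}{S^{2}}.
\end{equation}
This is summable. By the Borel--Cantelli lemma, almost every $\mu$ lies in only
finitely many $\mathcal{B}_{S}$, and this holds simultaneously for all $\nu$.

\emph{Matching.} Fix such a $\mu$. Let $\mathcal{W}_{S}$ be spanned by the
eigenstates of $H_{S}$ with energy within $S^{-5}$ of $E_{\nu}$. For large $S$,
these all have $2\bar{s}<E_{\nu}'+1$. By compactness, orthonormal sets of them
converge along subsequences to orthonormal sets in $\mathcal{E}_{\nu}$. Hence
$\dim\mathcal{W}_{S}\leq\dim\mathcal{E}_{\nu}$ for large $S$.

Conversely, Eq.~(\ref{profile}) gives
$\Vert(H_{S}-E_{\nu})P_{S}\psi\Vert\leq Ce^{-cS}$ for unit vectors $\psi$ in
$\mathcal{E}_{\nu}$. Each such $\psi$ therefore lies within $CS^{5}e^{-cS}$ of
$\mathcal{W}_{S}$. The two spaces thus have equal dimension and are exponentially
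close. Since $\hat{s}\leq S$ on the truncated network, the mean layers in
$\mathcal{W}_{S}$ converge to $\bar{s}_{\nu}$.

The finitely many levels with $\bar{s}_{\nu}<R$ thus supply $\mathcal{N}(R)$
eigenstates with $\bar{s}\leq R$. Suppose a further one existed for infinitely
many $S$. By compactness, a subsequence would converge to a unit vector in one
of these $\mathcal{E}_{\nu}$. This is impossible, since its members are
orthogonal to the corresponding $\mathcal{W}_{S}$. Hence
$\mathcal{N}_{S}(R)=\mathcal{N}(R)$ for large $S$, and Eq.~(\ref{f}) is proved.

The closed form equals one without pairing. For $T=0$ it becomes
$f=(1-|\Lambda|^{2}/g_{+}^{2})^{3/2}$. To extract its critical behavior, let
$\delta\rightarrow0^{+}$ parametrize a path in $\mathcal{R}$ that ends at an EP.
Equations~(\ref{sumrule}) and (\ref{profile}) show that
$\xi\sim\kappa_{1}+\kappa_{2}$ when either is large. Here $\sim$ means that the
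ratio stays between two positive constants.

(i) Single EP2. Let $d_{-}\sim\pm\delta$, with $d_{+}$ and $\tau$ nonzero in the
limit; the other case is symmetric. Then $|\omega_{2}|\sim\delta^{1/2}$, and
$\kappa_{1}$ stays finite. The derivative
$\partial\omega_{2}^{2}/\partial g_{+}$ tends to $2g_{+}d_{+}/\omega_{1}^{2}$,
which is nonzero because $D>0$ requires $g_{+}\neq0$. Thus
$\kappa_{2}\sim\delta^{-1/2}$, and
\begin{equation}
\xi\sim\delta^{-1/2},\qquad f\sim\delta.
\end{equation}

(ii) Pair of EP2s. Let $D\sim\delta$ with $\tau>0$ in the limit. Since
$g_{+}w\neq0$, Eq.~(\ref{kappa}) gives $\kappa_{1,2}\sim\delta^{-1/2}$, and
\begin{equation}
\xi\sim\delta^{-1/2},\qquad f\sim\delta^{3/2}.
\end{equation}

(iii) EP4. Near this point, $\mathcal{R}$ is the cusp $0<d_{+}d_{-}<\tau^{2}$.
Approach it with $\tau\sim\delta$ and with $d_{+}d_{-}/\tau^{2}$ fixed in
$(0,1)$. Such paths exist at the example in Sec.~\ref{Reduced}, where $\tau$ and
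$d_{-}$ have independent gradients with respect to $(g_{+},g_{-})$. Then
$D\sim\delta^{2}$, $|\omega_{1,2}|\sim\delta^{1/2}$, and
$\kappa_{1,2}\sim\delta^{-3/2}$, so
\begin{equation}
\xi\sim\delta^{-3/2},\qquad f\sim\delta^{9/2}.
\end{equation}

Cases (i) and (ii) share the order of the EP and the exponent of $\xi$, yet $f$
distinguishes them. It depends on how many modes become critical together.

\section{Summary}
\label{Summary}

In this work, we solved the Fock-space transition of the staggered bosonic
Kitaev chain in each momentum sector. The network has a basis of exponentially
localized eigenstates exactly when the core matrix is diagonalizable with real
eigenvalues, and the localization length in $\mathcal{R}$ is given by
Eq.~(\ref{xi}). Otherwise the spectrum is absolutely continuous, and every
eigenstate of a truncated network moves outward with the cutoff according to
Eq.~(\ref{deloc}). The mean IPR of the layer weights vanishes in both phases.
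The number of localized eigenstates per site, Eq.~(\ref{f}), is an order
parameter fixed by the Petermann factors alone, with exponents $1$, $3/2$, and
$9/2$ at three types of EP.

Two limitations remain. For truncated networks, the closed form for $f$ is
proved only outside a set of measure zero. That set includes the stable points
outside $\mathcal{R}$, such as those with $g_{1}=g_{2}=0$. We also do not claim
that the bounds in Eq.~(\ref{deloc}) are optimal. Since
$\kappa_{j}=\partial\omega_{j}/\partial g_{+}$, both Petermann factors, and hence
$f$, can be inferred from the shift of the normal-mode frequencies under a
uniform detuning.

\end{document}
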